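\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\wh}{\widehat}

\title{Infinitesimal Rigidity of Plane Frameworks\\ with Arbitrary Abelian Point Group Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the generic rank of the orbit rigidity matrix for every point group in the plane, acting freely on the joints, and every one-dimensional character of the group. This yields a combinatorial characterization of the infinitesimally rigid symmetry-generic frameworks for all Abelian point groups in the plane, including the rotation groups of every order and $\cC_{2v}$. It also characterizes forced-symmetric rigidity for the dihedral groups $\cC_{kv}$ with $k$ even. Apart from trivial motions, there are exactly two sources of dependencies: certain sets of loops at one vertex of the gain graph, and certain doubled cycles.
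\end{abstract}

\section{Introduction}

A bar-joint framework in the plane is a pair $(G,p)$, where $G$ is a finite simple graph and $p$ assigns a position in $\mathbb{R}^2$ to each of its vertices. It is infinitesimally rigid if every assignment of velocities that preserves the edge lengths to first order comes from a rigid motion of the plane. For generic $p$ this depends only on $G$, and the graphs in question were characterized by Pollaczek-Geiringer \cite{PG} and Laman \cite{Laman}. One would like such a theorem for frameworks that are generic subject to a point group $\Gamma$ acting freely on the joints. The problem has two versions:
\begin{enumerate}
\item Forced symmetry: only motions that preserve the symmetry are considered.
\item Incidental symmetry: all motions are considered.
\end{enumerate}

The forced problem was solved by Malestein and Theran \cite{MT} for the rotation groups $\cC_k$ and the reflection group $\cC_s$, and by Jord\'an, Kaszanitzky and Tanigawa \cite{JKT} for the dihedral groups $\cC_{kv}$ with $k$ odd. For even $k$ the counts of \cite{JKT} are not sufficient. Bottema's mechanism satisfies them, as does an infinite family of flexible doubled cycles found in \cite{JKT}, and no characterization was known (see \cite{LS1}).

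For the incidental problem, Schulze and Tanigawa \cite{ST} split the rigidity matrix of a framework with Abelian symmetry into orbit rigidity matrices, one for each character, and determined their ranks for $\cC_s$, $\cC_2$ and $\cC_3$. Ikeshita \cite{Ike} extended this to rotation groups of odd order below $1000$, using the count matroids studied in \cite{IT}. La Porta and Schulze \cite{LS2} allowed a joint at the centre of rotation, treated the orders $4$ and $6$, and showed that the counts are not sufficient for even order at least $8$. This left open the odd orders above $1000$, the even orders from $8$ on, and the group $\cC_{2v}$.

In this paper we settle all of these cases, together with the forced problem for even $k$. They follow from one rank formula (Theorem~\ref{thm:main}), valid for every point group and every one-dimensional character. The orbit rigidity matrix is row independent if and only if every connected edge set $F$ of the gain graph satisfies
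\[
|F|\le 2|V(F)|-\max\{d(\langle F\rangle),\,c(F)\}.
\]
Here $d(\langle F\rangle)$ is the usual number of trivial motions. The term $c(F)$ is $1$ if $F$ is built, by gluing balanced graphs along edges, from one of two explicit kinds of gain graph, which we call rosettes and rings; otherwise it is $0$. Rings of odd length appear to be new. They occur already for $\cC_4$, where they have to be added to the counts of \cite{LS2}.

The proof uses no constructive characterization of sparse gain graphs. In Sections~\ref{sec:prelim} and~\ref{sec:count} we set up the count and show that two sets which attain it and share an edge have a union which attains it. In Section~\ref{sec:circuits} we show by induction that every circuit attains it. Vertices of degree three are handled by a form of the usual Henneberg argument. The main new step concerns degree four: a vertex at which the induction fails carries a stress of a very special form, and a circuit in which this happens everywhere is a ring. Section~\ref{sec:char} gives the characterizations, and Section~\ref{sec:ext} discusses extensions and what remains open.

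\section{Rigidity of symmetric bar-joint frameworks}\label{sec:prelim}

\subsection{Symmetric graphs and gain graphs}

Let $\Gamma$ be a finite subgroup of $O(\mathbb{R}^2)$, acting freely on a finite set $\wh V$. We call the elements of $\wh V$ \emph{points} and their orbits \emph{vertices}, and we use a point also as a name for its orbit. An \emph{edge} is an orbit of unordered pairs of distinct points, and these pairs are its \emph{lifts}. Once a representative point is chosen for each vertex, the edge with lift $\{u,\gamma w\}$ becomes an edge from $u$ to $w$ with \emph{gain} $\gamma$. In this way a $\Gamma$-symmetric graph $G$ on $\wh V$ corresponds to its quotient gain graph $H$. A loop contributes two to the degree of its vertex.

For an edge set $F$, let $V(F)$ be the set of vertices incident with $F$, let $\wh V(F)$ be the set of their points, and let $\wh F$ be the graph formed by the lifts of the edges of $F$. Connected edge sets are understood to be nonempty. If $F$ is connected, then $\Gamma$ permutes the components of $\wh F$ transitively. The stabilizer $\langle F\rangle$ of a component is determined up to conjugacy; it is the group of gains of the closed walks in $F$ at a vertex. If it is trivial, $F$ is \emph{balanced}.

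\subsection{Orbit rigidity matrices}

A framework $(G,p)$ is \emph{$\Gamma$-symmetric} if $p_{\gamma u}=\gamma p_u$ for all $\gamma$ and $u$. It is \emph{$\Gamma$-regular} if, in addition, its rigidity matrix $R(G,p)$ has the largest possible rank. Fix a homomorphism $\chi:\Gamma\to\CC\setminus\{0\}$. An assignment of velocities $m_u\in\CC^2$ is \emph{$\chi$-symmetric} if $m_{\gamma u}=\chi(\gamma)\gamma m_u$. For such $m$, the equations $\langle p_u-p_w,m_u-m_w\rangle=0$ for the lifts of one edge are equivalent to each other. Taking one equation for each edge gives the \emph{orbit rigidity matrix} $O_\chi$ of \cite{ST}, which has two columns for each vertex.

If $\Gamma$ is Abelian, the complexified space of infinitesimal motions is the direct sum of its $\chi$-symmetric parts, so
\begin{equation}\label{eq:blocks}
\operatorname{rank}R(G,p)=\sum_\chi \operatorname{rank}O_\chi .
\end{equation}
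For any $\Gamma$, the trivial character describes forced-symmetric rigidity.

At a $\Gamma$-regular framework, $O_\chi$ has the same rank as when the coordinates of the representative points are indeterminates over $\CC$. We work with indeterminates from now on. The rows then define a matroid on the set of all edges. Its rank function is denoted by $r$, or by $r_\chi$, and the words independent and circuit refer to it.

\subsection{Homogeneous coordinates}

We use the standard passage from the plane to the sphere (see \cite{SW}). Let $\gamma\in\Gamma$ act on $3$-space by the matrix $\det(\gamma)(\gamma\oplus1)\in SO(3)$. Every involution then acts as a half-turn; by its \emph{axis} we mean a real unit vector that it fixes. Take a further indeterminate $\lambda_v$ for each representative $v$, put $\lambda_{\gamma v}=\det(\gamma)\lambda_v$, and set
\[
P_u=\lambda_u\,(p_u,1),\qquad M_u=\lambda_u\,(m_u,-\langle m_u,p_u\rangle).
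\]
Then $P_{\gamma u}=\gamma P_u$. The coordinates of the vectors $P_v$, for representatives $v$, are algebraically independent, and $\FF$ denotes the field they generate over $\CC$. All dot products are bilinear, and $[X,Y,Z]=(X\times Y)\cdot Z$.

The $\chi$-symmetric velocity assignments correspond to the assignments $u\mapsto M_u\in\FF^3$ with
\[
M_u\cdot P_u=0,\qquad M_{\gamma u}=\chi(\gamma)\gamma M_u .
\]
We call these \emph{fields}. The \emph{strain} of a pair $uw$ is
\[
\varepsilon_{uw}(M)=M_u\cdot P_w+M_w\cdot P_u=-\lambda_u\lambda_w\langle p_u-p_w,m_u-m_w\rangle .
\]
A \emph{motion} of $F$ is a field on $\wh V(F)$ that strains no pair of $\wh F$. The motions of $F$ form a space of dimension $2|V(F)|-r(F)$.

A field $M$ is \emph{trivial on} a set $B$ of points if there is $T\in\FF^3$ with $M_u=T\times P_u$ for all $u\in B$. This says that $m$ agrees on $B$ with a trivial infinitesimal motion. We call $T$ the \emph{screw} of $M$ on $B$. In that case $M$ has the screw $\gamma*T:=\chi(\gamma)\gamma T$ on $\gamma B$.

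\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] The vectors $P_u$ of any three distinct points are linearly independent.
\item[(b)] Let $z$ be the axis of an involution $s$, and let $\delta\in\Gamma$. If $[z,P,\delta P]=0$ identically in $P$, then $\delta\in\{1,s\}$.
\item[(c)] A field has a unique screw on each unstrained pair $uw$. If $yu$ and $yw$ are also unstrained, then it has this screw on $\{u,w,y\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Three points of one orbit lie on a circle in the plane. In every other case, one of the three vectors has coordinates that are algebraically independent of the other two, and those two are not parallel.

(b) The rotation $\delta$ preserves every plane containing $z$, so it acts as $\pm1$ on $z^\perp$.

(c) The map $T\mapsto(T\times P_u,T\times P_w)$ is injective, and the pairs $(M_u,M_w)$ with zero strain form a three-dimensional space. For the second statement, $M_y-T\times P_y$ is orthogonal to $P_u$, $P_w$ and $P_y$.
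\end{proof}

\section{Gain-sparsity and tight sets}\label{sec:count}

\subsection{The count}

For a subgroup $\Delta$ of $\Gamma$, let $d(\Delta)$ be the dimension of the space of screws $T$ with $\delta*T=T$ for all $\delta\in\Delta$. In terms of the $2\times2$ matrices,
\[
d(\Delta)=\frac1{|\Delta|}\sum_{\delta\in\Delta}\chi(\delta)\det(\delta)(1+\operatorname{tr}\delta).
\]
We write $d(\gamma)$ for $d(\langle\gamma\rangle)$. For $\gamma\ne1$ we have $d(\gamma)=2$ if $\gamma$ is an involution with $\chi(\gamma)=-1$. We have $d(\gamma)=0$ if $\gamma$ is a rotation of the plane through an angle $\theta$ and $\chi(\gamma)\notin\{1,e^{i\theta},e^{-i\theta}\}$. In all other cases $d(\gamma)=1$. If $d(\gamma)=0$ and $\chi(\gamma)=e^{i\varphi}$, the \emph{slope} of $\gamma$ is
\[
\kappa(\gamma)=\frac{\tan(\varphi/2)}{\tan(\theta/2)}\in\mathbb{R}\cup\{\infty\}.
\]
Note that $\kappa(\gamma^{-1})=\kappa(\gamma)\notin\{0,1,-1\}$.

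\begin{definition}
A \emph{core} is a nonempty edge set of one of the following two kinds.
\begin{itemize}
\item A \emph{rosette} consists of all loops at one vertex whose gains $\gamma$ satisfy $d(\gamma)=0$ and have a given slope.
\item A \emph{ring} of length $n\ge2$ is given by points $u_0,\dots,u_{n-1}$ in distinct orbits, an involution $s$, and an element $g$ commuting with $s$, such that
\[
\chi(s)=1,\qquad \chi(g)=(-1)^n,\qquad d(\langle s,g\rangle)=0 .
\]
Put $u_{i+n}=gu_i$. The ring consists of the $2n$ edges with lifts $\{u_i,u_{i+1}\}$ and $\{u_i,su_{i+1}\}$.
\end{itemize}
\end{definition}

Let $z$ be the axis of $s$. Since $gz=\pm z$, the condition $d(\langle s,g\rangle)=0$ says that $g*z=-z$, that is, $gz=(-1)^{n+1}z$. So there are two types of ring. If $n$ is odd, then $s$ is the half-turn of the plane and $g$ is a rotation with $\chi(g)=-1$. If $n$ is even, then $\langle s,g\rangle$ is a copy of $\cC_{2v}$ on which $\chi$ is trivial. The even rings include the flexible doubled cycles of \cite{JKT}, and the ring of length two is Bottema's mechanism.

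\begin{definition}
A connected edge set $F$ is \emph{carried} by a core $K$ if $V(K)\subseteq V(F)$ and there is a $\Gamma$-equivariant map $\beta$ from $\wh V(F)\setminus\wh V(K)$ to the pairs of $\wh K$ such that each pair of $\wh F$ is contained in one of the sets $e\cup\beta^{-1}(e)$, $e\in\wh K$.
\end{definition}

In other words, $F$ arises from $K$ by gluing a balanced graph along each edge, with new vertices for each, and then deleting some edges. For a core consisting of a single loop, the unbalanced sets of this form are near-balanced in the sense of \cite{IT}.

\begin{definition}
For a connected edge set $F$, put $c(F)=1$ if $F$ is carried by a core, and $c(F)=0$ otherwise. Define
\[
f(F)=2|V(F)|-\max\{d(\langle F\rangle),\,c(F)\}.
\]
An edge set is \emph{$\chi$-sparse} if $|F|\le f(F)$ for each of its connected subsets $F$.
\end{definition}

\subsection{Motions of loops and cores}

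Suppose that $d(\gamma)=0$, and let $\zeta=e^{i\theta}$ and $\tau=\chi(\gamma)$. Put
\[
T_\gamma=(\tau I-\gamma^{-1})^{-1}P_v .
\]
Choose a common eigenbasis of the rotations of the plane, so that $\gamma=\operatorname{diag}(\zeta,\zeta^{-1},1)$. If $P_v=(x_1,x_2,x_3)$ in this basis, then $T_\gamma=(t_1x_1,t_2x_2,t_3x_3)$, where
\[
t_1=(\tau-\zeta^{-1})^{-1},\qquad t_2=(\tau-\zeta)^{-1},\qquad t_3=(\tau-1)^{-1}
\]
are distinct and nonzero. For $W=(w_1,w_2,w_3)$, the determinant $[T_\gamma,P_v,W]$ is a fixed nonzero multiple of
\begin{equation}\label{eq:conic}
(t_2-t_3)w_1x_2x_3+(t_3-t_1)w_2x_1x_3+(t_1-t_2)w_3x_1x_2 .
\end{equation}

\begin{lemma}\label{lem:loop}
Consider the loop with lift $\{v,\gamma v\}$. The screws of its motions on this pair are the vectors $T$ with $\gamma*T=T$ if $d(\gamma)\ge1$, and the multiples of $T_\gamma$ if $d(\gamma)=0$. In particular, its row is zero exactly when $d(\gamma)=2$.

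Two loops at $v$ with nonzero rows and gains $\gamma,\delta$ have the same motions if and only if either $d(\langle\gamma,\delta\rangle)=1$, or $d(\gamma)=d(\delta)=0$ and $\kappa(\gamma)=\kappa(\delta)$.
\end{lemma}
\begin{proof}
A vector $T$ is such a screw if and only if $\gamma*T-T$ is a multiple of $\gamma P_v$. If $d(\gamma)\ge1$, the image of the map $T\mapsto\gamma*T-T$ is a proper subspace defined over $\CC$, so it does not contain $\gamma P_v$. If $d(\gamma)=0$, the map is invertible and sends $T_\gamma$ to $\gamma P_v$. This proves the first part.

For nonzero screws $T,T'$ of the two loops, the velocities $T\times P_v$ and $T'\times P_v$ are parallel if and only if $[T,P_v,T']=0$. If both screws are constant, this means that they are parallel. It cannot happen when $T=T_\gamma$ and $T'$ is constant, by (\ref{eq:conic}). Finally, (\ref{eq:conic}) shows that the direction of $T_\gamma\times P_v$ determines, and is determined by,
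\[
\frac{t_1-t_3}{t_2-t_3}=\frac{\zeta-\tau}{\tau\zeta-1}=\frac{1-\kappa(\gamma)}{1+\kappa(\gamma)} .\qedhere
\]
\end{proof}

An element of $\FF$ \emph{involves} a vertex $v$ if it depends on some coordinate of $P_v$.

\begin{lemma}\label{lem:core}
Let $K$ be a core.
\begin{enumerate}
\item[(a)] The motions of $K$ are the multiples of one nonzero motion $M^K$, which involves only vertices of $K$. We write $T_e$ for its screw on $e\in\wh K$.
\item[(b)] Each $T_e$ is nonzero, and every vertex of $K$ is involved in some ratio of coordinates of $T_e$.
\item[(c)] The ends of $e$ are the only points $y\in\wh V(K)$ with $M^K_y=T_e\times P_y$.
\item[(d)] Let $K'$ be a core, and let $M$ be a field which restricts to nonzero motions of $K$ and of $K'$. If $M$ has the same screw on a pair of $\wh K$ as on a pair of $\wh{K'}$, then $K=K'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K$ be a rosette at $v$. Parts (a) and (b) follow from Lemma~\ref{lem:loop}. For (c) we may take $e=\{v,\gamma v\}$. Suppose that $y=\delta v$ has the stated property, with $\delta\ne1$. Then $T_\gamma$ is a screw of the loop with gain $\delta$. Since $T_\gamma$ lies in no proper subspace defined over $\CC$, Lemma~\ref{lem:loop} gives $d(\delta)=0$ and $\chi(\delta)I-\delta^{-1}=\mu(\chi(\gamma)I-\gamma^{-1})$ for a constant $\mu$. Write $\delta=\operatorname{diag}(\eta,\eta^{-1},1)$. Subtracting diagonal entries gives $1-\eta=\mu(1-\zeta)$ and $1-\eta^{-1}=\mu(1-\zeta^{-1})$. Dividing these equations gives $\eta=\zeta$, so $\delta=\gamma$.

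Now let $K$ be a ring, and let $z$ be the axis of $s$. Write $P_i=P_{u_i}=h_iz+q_i$ with $q_i\cdot z=0$. A field can be written uniquely as
\[
M_{u_i}=a_iR_i+b_i\,z\times P_i,\qquad\text{where }R_i=h_iz-\frac{h_i^2}{q_i\cdot q_i}\,q_i .
\]
Since $g*z=-z$, its symmetry says that $a_{i+n}=(-1)^na_i$ and $b_{i+n}=-b_i$. The strains of $\{u_i,u_{i+1}\}$ and $\{u_i,su_{i+1}\}$ add up to $2h_ih_{i+1}(a_i+a_{i+1})$. Hence both vanish if and only if
\[
a_{i+1}=-a_i\qquad\text{and}\qquad b_{i+1}-b_i=a_iL_i/D_i,
\]
where
\[
D_i=[z,P_i,P_{i+1}],\qquad
L_i=\Big(\frac{h_{i+1}^2}{q_{i+1}\cdot q_{i+1}}-\frac{h_i^2}{q_i\cdot q_i}\Big)\,q_i\cdot q_{i+1}.
\]
Up to a scalar these equations have the unique solution
\[
a_i=(-1)^i,\qquad b_i=-\frac12\sum_{l=i}^{i+n-1}\frac{a_lL_l}{D_l}.
\]
This proves (a).

We have $D_{i+n}=\pm D_i$. The polynomials $D_0,\dots,D_{n-1}$ are irreducible and pairwise non-proportional. (For $n=2$, put $P_1=P_0$ and use Lemma~\ref{lem:basic}(b) together with $g\notin\{1,s\}$.) Also $D_j$ divides neither the numerator of $L_j$ nor any $q_i\cdot q_i$. So the motion $N=(2D_j/a_jL_j)M^K$ can be reduced modulo $D_j$, and
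\begin{equation}\label{eq:residue}
N_{u_j}\equiv-z\times P_j,\qquad N_{u_i}\equiv z\times P_i\quad(j<i\le j+n)\pmod{D_j}.
\end{equation}

For (b), by translating $e$ and replacing $u_{i+1}$ by $su_{i+1}$ if necessary, we may take $e=\{u_i,u_{i+1}\}$. Since $M^K_{u_i}\cdot z=\pm h_i\ne0$, there is a constant vector $W$ with $W\cdot z=0$ and $T_e\cdot W\ne0$. Let $j<i<j+n$. The vectors $P_i,P_{i+1}$ remain independent modulo $D_j$, because $D_j\nmid D_i$. By (\ref{eq:residue}) and Cramer's rule, the screw of $N$ on $e$ is therefore congruent to $z$. Hence $D_j$ divides the numerator of the nonzero function $(T_e\cdot W)/(T_e\cdot z)$, written in lowest terms. So this function involves $u_j$ and $u_{j+1}$. As $j$ varies, these cover all vertices of $K$.

Next we claim:
\begin{quote}
$(*)$ A pair of points in different orbits of $\wh V(K)$ that is not strained by $M^K$ belongs to $\wh K$.
\end{quote}
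The pair is a translate of some $\{u_j,\gamma u_i\}$ with $j<i<j+n$. It is also a translate of $\{u_i,\gamma'u_{j+n}\}$, where $\gamma'=\gamma^{-1}g^{-1}$. If $\gamma*z=-z$, then $\gamma'*z=z$. So we may assume that $z+\gamma*z\ne0$. By (\ref{eq:residue}), the nonzero bilinear form $[z+\gamma*z,P_j,\gamma P_i]$ is divisible by $D_j$. It is thus a constant multiple of $D_j$, and $i=j+1$. Substituting $P_{j+1}=\gamma^{-1}P_j$ gives $[z,P_j,\gamma^{-1}P_j]=0$, so $\gamma\in\{1,s\}$. This proves $(*)$.

For (c), suppose that $y$ is a third such point for $e=\{u_i,u_{i+1}\}$. If $y$ lies in a third orbit, then by $(*)$ it is a common neighbour of $u_i$ and $u_{i+1}$. This forces $n=3$ and $g\in\{1,s\}$, which is false. So $y=\delta u$ for an end $u$ of $e$, and by $(*)$ it is adjacent to the other end. Then $\delta=s$, or $n=2$ and $\delta\in\langle s,g\rangle$. In both cases $\delta$ is an involution with $\chi(\delta)=1$. By Lemma~\ref{lem:loop}, $T_e$ is a multiple of a constant vector, contrary to (b).

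It remains to prove (d), for both kinds of core. By (a) and (b), the common screw determines the vertex set, so $V(K)=V(K')$. Hence $M^K$ and $M^{K'}$ are proportional. Now $K=K'$ follows from Lemma~\ref{lem:loop} for rosettes and from $(*)$ for rings.
\end{proof}

\subsection{Tight sets}

Let $F$ be connected. A screw fixed by $\langle F\rangle$ defines a motion on one component of $\wh F$, which extends by symmetry to a motion of $F$. This gives a space of dimension $d(\langle F\rangle)$, consisting of all motions that are trivial on each component of $\wh F$. If $F$ is carried by $K$, then $M^K$ extends to a motion of $F$ by $M_y=T_{\beta(y)}\times P_y$, and each screw of this motion on $\wh F$ is one of the $T_e$. Therefore
\begin{equation}\label{eq:upper}
r(F)\le f(F).
\end{equation}

We call $F$ \emph{tight} if $r(F)=f(F)$. We call it \emph{rigid} if each of its motions is trivial on each component of $\wh F$. Thus $F$ is tight if and only if it is rigid, or it is carried by a core and has a one-dimensional space of motions.

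\begin{lemma}\label{lem:recognize}
Let $F$ be connected, and let $K$ be a core with $V(K)\subseteq V(F)$. Suppose that $M^K$ extends to a motion $M$ of $F$ whose screw on each pair of $\wh F$ is one of the $T_e$. Then $F$ is carried by $K$.
\end{lemma}
\begin{proof}
The screws $T_e$ are distinct, by Lemma~\ref{lem:core}(c). For $y\in\wh V(F)\setminus\wh V(K)$ we have $M_y=T_e\times P_y$ for some $e$. This $e$ is unique, since $T_e-T_{e'}$ does not involve the vertex of $y$ and so is not parallel to $P_y$. Put $\beta(y)=e$. Then $\beta$ is equivariant, and by Lemma~\ref{lem:core}(c) a pair with screw $T_e$ lies in $e\cup\beta^{-1}(e)$.
\end{proof}

\begin{lemma}\label{lem:body}
Let $F$ be connected. Suppose that a set $B\subseteq\wh V(F)$ contains a lift of every edge of $F$, and that every motion of $F$ is trivial on $B$. Then $F$ is tight.
\end{lemma}
\begin{proof}
A motion is determined by its screw $T$ on $B$. Suppose first that $d(\gamma)\ge1$ whenever $B$ meets $\gamma B$. Then $\gamma*T=T$ for all such $\gamma$, by Lemma~\ref{lem:loop}. So intersecting translates of $B$ have the same screw, and $F$ is rigid.

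Otherwise $B$ contains a pair $e=\{v,\gamma v\}$ with $d(\gamma)=0$. Let $K$ be the rosette containing this loop. By Lemma~\ref{lem:loop}, $T$ is a multiple of $T_e$. So either $F$ has no nonzero motion and is rigid, or its motions are spanned by one to which Lemma~\ref{lem:recognize} applies.
\end{proof}

\begin{lemma}\label{lem:union}
If two tight sets $F_1$ and $F_2$ have a common edge, then $F=F_1\cup F_2$ is tight.
\end{lemma}
\begin{proof}
Fix a lift $e_0$ of a common edge. If both sets are rigid, apply Lemma~\ref{lem:body} to the union $B$ of the components of $\wh{F_1}$ and $\wh{F_2}$ that contain $e_0$.

Suppose then that $F_1$ is not rigid and is carried by $K$. A motion of a tight set is determined by its screw on any one lift; in the non-rigid case this follows from Lemma~\ref{lem:core}(b). So restriction to $F_1$ is injective on the motions of $F$. If $F$ has no nonzero motion, it is rigid. Otherwise its motions are spanned by a motion $M$ extending $M^K$, and the screws of $M$ on $\wh{F_1}$ are among the $T_e$, $e\in\wh K$.

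The same holds on $\wh{F_2}$. If $F_2$ is rigid, these screws are translates of the screw on $e_0$. If it is not, it is carried by a core $K'$, and $K'=K$ by Lemma~\ref{lem:core}(d). Now Lemma~\ref{lem:recognize} shows that $F$ is carried by $K$.
\end{proof}

\section{Circuits of the orbit rigidity matroid}\label{sec:circuits}

Our aim is to show that every circuit is tight. Circuits are connected. In the next four lemmas $C$ is a circuit on $n\ge2$ vertices. For a point $v$, let $C-v$ be the set of edges of $C$ not incident with $v$. Its motions are taken on all vertices of $C$ other than $v$. They have a basis over the subfield $\FF_0$ of elements that do not involve $v$, and the coordinates of $P_v$ are indeterminates over $\FF_0$.

\subsection{Reducible vertices}

Suppose that $C$ has at most one loop at $v$. Let $\Delta_v$ be the group generated by its gain, or the trivial group if there is no loop. Let $B_v$ consist of $v$, its neighbours in $\wh C$, and their images under $\Delta_v$. We call $v$ \emph{reducible} if $B_v$ has at least two points outside the orbit of $v$ and every motion of $C$ is trivial on $B_v$.

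\begin{lemma}\label{lem:reduce}
If $C$ has a reducible vertex and all circuits on fewer vertices are tight, then $C$ is tight.
\end{lemma}
\begin{proof}
Let $v$ be reducible, and let $U$ be the set of all edges with a lift in $B_v$. It contains every edge of $C$ at $v$, and it is tight by Lemmas~\ref{lem:basic}(c) and~\ref{lem:body}. Put $A=(C-v)\cup(U-v)$.

We claim that each $e\in C\setminus U$ lies in a circuit contained in $A$. If not, some motion $M$ of $A-e$ strains $e$. This motion is trivial on $B_v\setminus\Gamma v$, and its screw $T$ there is fixed by $\Delta_v$, since that set is $\Delta_v$-invariant. Setting $M_v=T\times P_v$ makes $M$ trivial on $B_v$. We obtain a motion of $C-e$ that strains $e$, which is impossible in a circuit.

Every circuit contained in $A$ is tight by hypothesis, and it meets $U$ because $C-v$ is independent. By Lemma~\ref{lem:union}, the union $U'$ of $U$ and these circuits is tight. We have $C\subseteq U'\subseteq C\cup U$, and every motion of $C$ restricts to a motion of $U$. So $C$ and $U'$ have the same vertices and the same motions. If $U'$ is rigid then so is $C$, and a core that carries $U'$ also carries $C$. Hence $C$ is tight.
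\end{proof}

The linear dependency among the rows of $C$ assigns a nonzero coefficient $\omega(e)$ to a chosen lift $e$ of each edge. For edges that are not loops we put $\omega(\gamma e)=\chi(\gamma)^{-1}\omega(e)$, so that any lift may be used in the relation $\sum\omega(e)\varepsilon_e=0$.

Suppose that $v$ has no loop and has neighbours $u_1,\dots,u_k$. Write $P_i=P_{u_i}$, $M_i=M_{u_i}$ and $\omega_i=\omega(vu_i)$. Apply the relation to fields supported on the orbit of $v$, and to motions of $C-v$ extended by zero. This gives, for some $a\in\FF$,
\begin{equation}\label{eq:stress}
\sum_i\omega_iP_i=aP_v,\qquad \sum_i\omega_iM_i\cdot P_v=0\quad\text{for all motions $M$ of $C-v$.}
\end{equation}
For a motion $M$ of $C-v$, define the quadratic form
\[
q_M(X)=\sum_{i<j}\varepsilon_{u_iu_j}(M)X_iX_j=\Big(\sum_iX_iM_i\Big)\cdot\Big(\sum_jX_jP_j\Big).
\]
By (\ref{eq:stress}) it vanishes at $(\omega_1,\dots,\omega_k)$. If $a\ne0$ we scale so that $a=1$, and then $(\omega_1,\dots,\omega_k)$ has transcendence degree three over $\FF_0$.

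\begin{lemma}\label{lem:low}
Every vertex of $C$ of degree at most three, and every vertex of degree four that has a loop, is reducible.
\end{lemma}
\begin{proof}
Suppose first that $v$ has no loop. By (\ref{eq:stress}) and Lemma~\ref{lem:basic}(a), we have $k=3$ and $a\ne0$. So $\omega_1,\omega_2,\omega_3$ are algebraically independent over $\FF_0$. Hence $q_M=0$ for the motions of $C-v$ defined over $\FF_0$, and therefore for all of them. By Lemma~\ref{lem:basic}(c), every motion of $C$ is trivial on $B_v$.

Now suppose that $v$ has a loop, with gain $\gamma$. Since $C$ is connected and $n\ge2$, it has just one loop at $v$ and one or two further edges. The row of the loop is nonzero, so the loop says that $M_v$ is a multiple of $N=T\times P_v$. Here $T=T_\gamma$ if $d(\gamma)=0$, and $T$ is a constant screw fixed by $\gamma$ if $d(\gamma)=1$.

Let $vu_1$ be a further edge. Since $N\cdot P_1\ne0$, each motion $M$ of $C-v$ extends uniquely to $v$ so as to satisfy the loop and $vu_1$. As $C$ is a circuit, there must be a second further edge $vu_2$, and the extension satisfies it as well. Thus
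\begin{equation}\label{eq:loopid}
(M_1\cdot P_v)(N\cdot P_2)=(M_2\cdot P_v)(N\cdot P_1).
\end{equation}
Take $M$ over $\FF_0$, so that (\ref{eq:loopid}) is a polynomial identity in $P_v$.

If $d(\gamma)=0$, then by (\ref{eq:conic}) the polynomials $N\cdot P_1$ and $N\cdot P_2$ are irreducible, quadratic and not proportional. So $M_1=M_2=0$. By linearity every motion of $C$ vanishes at $u_1$ and $u_2$, hence at $v$, and hence on $B_v$.

If $d(\gamma)=1$, then $N\cdot P_i=-(T\times P_i)\cdot P_v$ is a nonzero linear form. We claim that $M_i=\mu T\times P_i$ for $i=1,2$, with a common scalar $\mu$. If the two forms are not proportional, this follows from (\ref{eq:loopid}) by unique factorization. If $T\times P_2=\nu T\times P_1$, then (\ref{eq:loopid}) gives $M_2=\nu M_1$. In that case $M_1$ and $T\times P_1$ are both orthogonal to $P_1$ and $P_2$, and the claim follows again. By linearity and Lemma~\ref{lem:basic}(c), every motion of $C$ has a screw $\mu T$ on $\{v,u_1,u_2\}$. Since $\gamma*T=T$, it has this screw on all of $B_v$.
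\end{proof}

\subsection{Four-regular circuits}

If $C$ is $4$-regular, then $|C|=2n$, so $C$ has exactly one nonzero motion up to scaling. The conic in the next proof is the one familiar from the theory of complete bipartite frameworks \cite{BR,Wh}.

\begin{lemma}\label{lem:four}
Suppose that $C$ is $4$-regular and loopless, and that $v$ is not reducible. Then
\begin{enumerate}
\item[(a)] $\sum_{i=1}^4\omega_iP_i=0$;
\item[(b)] no point outside the orbit of $v$ is adjacent in $\wh C$ to three of $u_1,\dots,u_4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $a=1$ in (\ref{eq:stress}). The set $C-v$ is independent, so its motions form a two-dimensional space. A nonzero motion $M$ of $C-v$ with $q_M=0$ would extend to a motion of $C$ that is trivial on $B_v$, and $v$ would be reducible. So a basis over $\FF_0$ gives two linearly independent quadratic forms vanishing at $\omega=(\omega_1,\dots,\omega_4)$.

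Since $\omega$ has transcendence degree three, its ideal over the algebraic closure of $\FF_0$ is principal. So the two forms factor as $\ell\ell'$ and $\ell\ell''$, where $\ell,\ell',\ell''$ are linear and $\ell(\omega)=0$. They have no square terms, so $\ell$ has no variable in common with $\ell'$ or $\ell''$. As no $\omega_i$ is zero, $\ell$ contains at least two variables. As $\ell'$ and $\ell''$ are independent, we may assume that $\ell$ contains exactly $X_1,X_2$, and that $\ell',\ell''$ span the same space as $X_3,X_4$.

Let $\sum\alpha_iP_i=0$ be the linear relation among the $P_i$. All $\alpha_i$ are nonzero by Lemma~\ref{lem:basic}(a). Every $q_M$ vanishes at $\alpha$, so $\ell(\alpha)=0$. Hence $(\omega_1,\omega_2)=t(\alpha_1,\alpha_2)$ for some $t$. Then $P_v=\sum(\omega_i-t\alpha_i)P_i$ lies in the span of $P_3$ and $P_4$, contrary to Lemma~\ref{lem:basic}(a).

(b) By (a), $\omega$ is a multiple of a vector over $\FF_0$. So (\ref{eq:stress}) gives $\sum\omega_iM_i=0$ for all motions of $C-v$. In particular, for a nonzero motion $M$ of $C$ there is a matrix $S$ with $M_i=SP_i$ for $i=1,\dots,4$. The quadratic form $Q(X)=X\cdot SX$ vanishes at each $P_i$. It is nonzero, since otherwise $S$ is skew-symmetric and $M$ is trivial on $B_v$.

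If a point $y$ is adjacent to three of the $u_i$, then $(M_y+S^\top P_y)\cdot P_i=0$ for three values of $i$. So $M_y=-S^\top P_y$, and $Q(P_y)=0$. In particular $Q(P_v)=0$.

Suppose that such a point $y$ lies outside the orbit of $v$. If $y$ is the fourth neighbour of $v$, then $M$ is trivial on $B_v$ by Lemma~\ref{lem:basic}(c), a contradiction. Otherwise $P_1,\dots,P_4,P_y$ are five projective points over $\FF_0$, no three of them collinear. The unique conic through them is defined over $\FF_0$, so it does not contain $P_v$. This contradicts $Q(P_v)=0$.
\end{proof}

\begin{lemma}\label{lem:ring}
Suppose that $C$ is $4$-regular and loopless, is not rigid, and has no reducible vertex. Then $C$ is a ring.
\end{lemma}
\begin{proof}
Since $C$ has a one-dimensional space of motions and is not rigid, $d(\langle C\rangle)=0$. By Lemma~\ref{lem:four}(a), at every point $v$,
\begin{multline}\label{eq:cramer}
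(\omega_1:\omega_2:\omega_3:\omega_4)\\
=\big([P_2,P_3,P_4]:-[P_1,P_3,P_4]:[P_1,P_2,P_4]:-[P_1,P_2,P_3]\big).
\end{multline}

We first show that $C$ has parallel edges. Suppose not. Then all determinants in (\ref{eq:cramer}) are irreducible. Fix $v$, put $\pi=[P_1,P_2,P_3]$, and let $\nu(e)$ be the order of $\pi$ in $\omega(e)$. This depends only on the edge, not on the lift. By (\ref{eq:cramer}), $vu_4$ is the only edge at $v$ on which $\nu$ takes the value $\nu(vu_4)$. In the subgraph of $C$ where $\nu$ takes this value, some other vertex $y$ must also have odd degree. So $\nu$ is not constant on the edges at $y$, and one of the four determinants at $y$ is a constant multiple of $\pi$. It has the form $[\gamma_1P_1,\gamma_2P_2,\gamma_3P_3]$. Substituting $P_2=P_1$ shows that $\gamma_2=\gamma_1$, and similarly $\gamma_3=\gamma_1$. Thus $\gamma_1^{-1}y$ is adjacent to $u_1,u_2,u_3$, contrary to Lemma~\ref{lem:four}(b).

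So let $v$ have neighbours $u_1=u$ and $u_2=\gamma u$. Up to a constant factor, $\omega_1/\omega_2$ is also the ratio of the coefficients of two pairs at $u$. By (\ref{eq:cramer}) at $u$, this ratio does not involve $u$. By (\ref{eq:cramer}) at $v$, we conclude that
\begin{equation}\label{eq:free}
\frac{[P_2,P_3,P_4]}{[P_1,P_3,P_4]}\quad\text{does not involve $u$.}
\end{equation}
We distinguish cases by the number of neighbours of $v$ in the orbit of $u$.

\emph{Case 1: exactly three,} say $u_1,u_2,u_3$. Then (\ref{eq:free}) is a quotient of two non-proportional linear forms in $P_4$. So $P_2\times P_3$ is a multiple of a constant vector. This is impossible, since it is orthogonal to $P_2$.

\emph{Case 2: four.} Then $n=2$. Write $u_i=\gamma_iu$ with $\gamma_1=1$. The ratios $\omega_i/\omega_j$ involve neither $u$ nor $v$, so we may take the $\omega_i$ to be constants. Lemma~\ref{lem:four}(a), at $v$ and at $u$, gives the matrix identities
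\[
\sum\omega_i\gamma_i=0,\qquad\sum\chi(\gamma_i)\omega_i\gamma_i^{-1}=0 .
\]
No three of the $\gamma_i$ are linearly dependent. Transposing the second identity therefore shows that $\chi(\gamma_i)=1$ for all $i$. Since $d(\langle C\rangle)=0$, some $\gamma_i$ is a reflection of the plane. The rotations and the reflections span complementary spaces of $2\times2$ matrices. So the first identity splits into two relations, with two terms each. As maps of the plane, the $\gamma_i$ are thus $I,-I,\sigma,-\sigma$ for a reflection $\sigma$. Hence $C$ is a ring of length two.

\emph{Case 3: exactly two.} Then $Y=P_3\times P_4$ does not involve $u$, and (\ref{eq:free}) says that $Y$ is an eigenvector of $\gamma^{-1}$. It is not a multiple of a constant vector, being orthogonal to $P_3$. So $\gamma$ has a two-dimensional eigenspace containing $Y$. This means that $\gamma$ is an involution $s$, whose axis $z$ satisfies $[z,P_3,P_4]=0$. Hence $u_3$ and $u_4$ lie in one orbit, and $u_4=su_3$ by Lemma~\ref{lem:basic}(b).

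Now $u$ has exactly the two neighbours $v$ and $sv$ in the orbit of $v$, so the same argument applies at $u$, with the same $s$. Continuing, we find that $C$ is a doubled cycle, with points $w_i$ whose neighbours are $w_{i\pm1}$ and $sw_{i\pm1}$. Let $w_n=gw_0$. The neighbours of $w_n$ are exchanged in pairs both by $s$ and by $gsg^{-1}$, so $g$ commutes with $s$. We may then take $w_{i+n}=gw_i$.

Put $h_i=z\cdot P_{w_i}$. Since $P_{w_i}+sP_{w_i}=2h_iz$, Lemma~\ref{lem:four}(a) gives
\[
\omega(w_i,w_{i\pm1})=\omega(w_i,sw_{i\pm1}),\qquad
h_{i+1}\,\omega(w_i,w_{i+1})=-h_{i-1}\,\omega(w_{i-1},w_i).
\]
The first equations imply $\omega(w_0,sw_1)=\omega(sw_0,w_1)$, so $\chi(s)=1$. The second says that $h_ih_{i+1}\omega(w_i,w_{i+1})$ alternates in sign. Since $h_nh_{n+1}=h_0h_1$, we get $\chi(g)=(-1)^n$. Finally $\langle C\rangle=\langle s,g\rangle$, so $C$ is a ring.
\end{proof}

\begin{theorem}\label{thm:circuit}
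Every circuit is tight.
\end{theorem}
\begin{proof}
We use induction on the number $n$ of vertices of a circuit $C$. We may assume that $C$ is not rigid. Then it has a nonzero motion, so $|C|=r(C)+1\le2n$.

Let $n=1$. A loop with zero row is rigid by Lemma~\ref{lem:loop}, so $C$ consists of two loops with nonzero rows and the same motions. By the same lemma they lie in a rosette, and $C$ is tight.

Let $n\ge2$. If $C$ has a reducible vertex, Lemma~\ref{lem:reduce} applies. Otherwise Lemma~\ref{lem:low} and the bound $|C|\le2n$ show that $C$ is $4$-regular and loopless. By Lemma~\ref{lem:ring} it is a ring, and rings are tight by Lemma~\ref{lem:core}(a).
\end{proof}

\section{Combinatorial characterizations in the plane}\label{sec:char}

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any finite subgroup of $O(\mathbb{R}^2)$, and let $\chi$ be any one-dimensional character of $\Gamma$. Let $(G,p)$ be a $\Gamma$-regular framework on whose joints $\Gamma$ acts freely, and let $E$ be the edge set of its quotient gain graph. Then $O_\chi$ is row independent if and only if $E$ is $\chi$-sparse. Moreover,
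\[
\operatorname{rank}O_\chi=\min\sum_i f(E_i),
\]
where the minimum is over all partitions of $E$ into connected sets $E_i$.
\end{theorem}
\begin{proof}
Independent sets are $\chi$-sparse by (\ref{eq:upper}). A circuit $C$ has $|C|=f(C)+1$ by Theorem~\ref{thm:circuit}, so dependent sets are not $\chi$-sparse.

For any partition, $r(E)\le\sum r(E_i)\le\sum f(E_i)$. Now let the $E_i$ be the components of the matroid restricted to $E$, so that $r(E)=\sum r(E_i)$. A component with one edge is tight by Lemma~\ref{lem:body}. A larger component is the union of its circuits through any fixed edge, so it is tight by Theorem~\ref{thm:circuit} and Lemma~\ref{lem:union}. Hence this partition gives equality.
\end{proof}

If $G$ has at least two joints, the $\chi$-symmetric trivial motions form a space of dimension $d_\chi(\Gamma)$, where the subscript shows the dependence on $\chi$. With (\ref{eq:blocks}) we obtain the following.

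\begin{corollary}\label{cor:abelian}
Let $\Gamma$ be an Abelian point group in the plane. Let $(G,p)$ be a $\Gamma$-regular framework with at least two joints, on which $\Gamma$ acts freely, and let $H$ be its quotient gain graph. Then $(G,p)$ is infinitesimally rigid if and only if, for every character $\chi$ of $\Gamma$, the graph $H$ contains a $\chi$-sparse set of $2|V(H)|-d_\chi(\Gamma)$ edges.
\end{corollary}

We now make the count explicit for the individual groups.

\subsection{Frameworks with rotational symmetry}

Identify $\cC_k$ with $\mathbb{Z}/k\mathbb{Z}$, and let $\chi(a)=e^{2\pi ija/k}$. For the subgroup $\Delta$ of order $m$, the number $d(\Delta)$ counts the elements of $\{-1,0,1\}$ that are congruent to $j$ modulo $m$. A gain $a$ with $ja\not\equiv0,\pm a\pmod k$ has slope $\tan(\pi ja/k)/\tan(\pi a/k)$.

\subsubsection{Case of odd $k$}

An unbalanced connected set is \emph{near-balanced} \cite{IT} if the representatives can be chosen so that all edges with nonzero gain are directed to one vertex and have the same gain. The next result removes the bound $k<1000$ from Ikeshita's theorem \cite{Ike}.

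\begin{corollary}
For every odd $k$, Theorem~\ref{thm:main} and Corollary~\ref{cor:abelian} hold for $\cC_k$ with
\[
f(F)=2|V(F)|-\begin{cases}
3&\text{if $F$ is balanced,}\\
1&\text{if $F$ is near-balanced,}\\
1&\text{if $F$ is unbalanced and $j\equiv0,\pm1\pmod{|\langle F\rangle|}$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{corollary}
\begin{proof}
There are no involutions, and hence no rings. We show that each rosette is a single loop. Let $d(\gamma)=0$, and put $t=(1-\zeta)/(1+\zeta)$. Then $\kappa=\kappa(\gamma)$ satisfies $\kappa t=(1-\tau)/(1+\tau)$. Since $k$ is odd, the $k$th cyclotomic field has an automorphism that squares every $k$th root of unity. It sends $t$ to $2t/(1+t^2)$ and $\kappa t$ to $2\kappa t/(1+\kappa^2t^2)$. So it sends $\kappa$ to
\[
\kappa\,\frac{1+t^2}{1+\kappa^2t^2}.
\]
As $\kappa\notin\{0,\pm1\}$, it follows that $\kappa$ determines $t^2$, and hence determines $\{\gamma,\gamma^{-1}\}$.

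So every unbalanced set carried by a core is near-balanced. Conversely, a near-balanced set $F$ with gain $\gamma$ is carried by a core if $d(\gamma)=0$, and has $d(\langle F\rangle)=1$ otherwise.
\end{proof}

\subsubsection{Case of even $k$}

Rosettes can now have several loops. For instance, if $j=k/2$, then all odd gains other than $k/2$ have slope $\infty$. Rings have odd length, and they can occur only if $4$ divides $k$ and $j$ is even. By Theorem~\ref{thm:main}, these two phenomena account for every failure of the earlier counts, including those found in \cite{LS2}.

The smallest ring has $k=4$ and $j=2$. It is the doubled triangle with pairs of gains $\{0,2\}$, $\{0,2\}$, $\{1,3\}$, and its dependency can be seen directly. The framework consists of six antipodal pairs of joints $\pm p_0,\dots,\pm p_5$ in cyclic order, with all four bars between consecutive pairs. Give the bars between the $i$th pair and the next the stress $(-1)^i$. This is a self-stress, and the quarter-turn reverses its sign. So the $6\times6$ matrix $O_\chi$ is singular.

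This gain graph is not near-balanced, since deleting any vertex leaves an unbalanced cycle, and it is $\mathbb{Z}_4^2$-gain tight in the sense of \cite{LS2}. The counts stated there for order four are therefore not sufficient without the condition on rings.

\subsubsection{Comparison with generic rigidity}

Conjecture~1 of the preprint version of \cite{ST} asserts that, for odd $k$, a $\cC_k$-generic framework is infinitesimally rigid whenever its graph is generically rigid. The following example shows that the counts cannot be replaced in this way. It uses only the easy inequality (\ref{eq:upper}), and we do not claim priority for it.

\begin{proposition}
For every $k\ge5$ there is a generically rigid graph with a free action of $\cC_k$ whose $\cC_k$-regular realizations are infinitesimally flexible.
\end{proposition}
\begin{proof}
Let $H$ have vertices $w,v_1,\dots,v_4$, all possible loops at each $v_i$, and one edge $wv_i$ for each $i$. For the trivial character, each of the four sets of loops and each of the four other edges has $f=1$. So the rank is at most $8<2\cdot5-1$.

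The covering graph consists of four copies of $K_k$ and $k$ further vertices, each joined to its own vertex in every copy. Place the four copies generically and regard them as bodies $1,2,3,4$. Replace five of the further vertices by two bars each, pairing up their four neighbours. Use the matchings $\{12,34\}$ and $\{13,24\}$ twice and $\{14,23\}$ once. The resulting multigraph contains the three edge-disjoint spanning trees $\{12,13,24\}$, $\{12,14,34\}$ and $\{13,24,34\}$. By Tay's theorem \cite{Tay}, a generic body-bar framework in the plane whose multigraph has three edge-disjoint spanning trees is infinitesimally rigid.

Now put each of the five vertices at the intersection of the lines of its two bars, and put the remaining vertices in general position. Every infinitesimal motion of this realization preserves the lengths of the ten bars to first order, and so is trivial.
\end{proof}

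\subsection{Frameworks with dihedral symmetry}

For the trivial character there are no rosettes, and the rings are those of even length with $\langle s,g\rangle$ a copy of $\cC_{2v}$. We have $d(\Delta)=1$ for nontrivial cyclic $\Delta$, and $d(\Delta)=0$ for non-cyclic $\Delta$. So Theorem~\ref{thm:main} gives the following. For odd $k$ there are no rings, and this is the theorem of \cite{JKT}.

\begin{corollary}\label{cor:forced}
Let $k\ge2$. A $\cC_{kv}$-regular framework, with free action on the joints, is forced-symmetric infinitesimally rigid if and only if its gain graph $H$ contains $2|V(H)|$ edges such that each connected subset $F$ of them satisfies
\[
|F|\le2|V(F)|-\begin{cases}
3&\text{if $F$ is balanced,}\\
1&\text{if $F$ is unbalanced, and $\langle F\rangle$ is cyclic}\\
 &\text{\quad or $F$ is carried by a ring,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{corollary}

For a nontrivial character of $\cC_{2v}$ we have $d(\cC_{2v})=1$, so there are no cores. Corollary~\ref{cor:abelian} takes the following form.

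\begin{corollary}
A $\cC_{2v}$-regular framework, with free action on the joints, is infinitesimally rigid if and only if its gain graph $H$ satisfies the condition of Corollary~\ref{cor:forced} and, for each of the three nontrivial characters $\chi$, contains $2|V(H)|-1$ edges such that each connected subset $F$ of them satisfies
\[
|F|\le2|V(F)|-\begin{cases}
3&\text{if $F$ is balanced,}\\
2&\text{if $|\langle F\rangle|=2$ and $\chi$ is nontrivial on $\langle F\rangle$,}\\
1&\text{otherwise.}
\end{cases}
\]
\end{corollary}

\section{Extensions}\label{sec:ext}

\subsection{A joint at the centre of rotation}

Suppose that $\Gamma$ contains a nontrivial rotation, that one joint $o$ lies at the origin, and that $\Gamma$ acts freely on the others. This case reduces to Theorem~\ref{thm:main}. Every $\chi$-symmetric velocity of $o$ extends to a $\chi$-symmetric translation, so the columns of $o$ can be deleted without changing the rank. An edge $ov$ then imposes the condition $\langle p_v,m_v\rangle=0$.

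Choose an odd prime $q$ not dividing $|\Gamma|$, and let $\gamma_0$ be the rotation through $2\pi/q$. Extend $\chi$ to the point group $\langle\gamma_0\rangle\rtimes\Gamma$ by $\chi(\gamma_0)=1$. A loop at $v$ with gain $\gamma_0$ imposes the same condition $\langle p_v,m_v\rangle=0$. So the rank of $O_\chi$ is obtained by replacing each edge $ov$ by such a loop and applying Theorem~\ref{thm:main} to the larger group.

\subsection{Non-Abelian groups and joints on mirrors}

For $\cC_{kv}$ with $k\ge3$, Theorem~\ref{thm:main} gives the rank of each block of the rigidity matrix that belongs to a one-dimensional representation. It does not cover the two-dimensional representations, so incidental rigidity for these groups remains open. There each edge contributes two rows to a block, and Lemma~\ref{lem:low} has no evident analogue.

We have also not treated joints on mirror lines, for which $\cC_s$ is handled in \cite{LS1}. Three such joints can be collinear, so Lemma~\ref{lem:basic}(a) fails, and we expect further cores to appear.

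\begin{thebibliography}{99}

\bibitem{BR} E.~D. Bolker and B.~Roth, \emph{When is a bipartite graph a rigid framework?}, Pacific J. Math. \textbf{90} (1980), 27--44.

\bibitem{Ike} R.~Ikeshita, \emph{Infinitesimal rigidity of symmetric frameworks}, Master's thesis, University of Tokyo, 2015.

\bibitem{IT} R.~Ikeshita and S.~Tanigawa, \emph{Count matroids of group-labeled graphs}, Combinatorica \textbf{38} (2018), 1101--1127.

\bibitem{JKT} T.~Jord\'an, V.~E. Kaszanitzky and S.~Tanigawa, \emph{Gain-sparsity and symmetry-forced rigidity in the plane}, Discrete Comput. Geom. \textbf{55} (2016), 314--372.

\bibitem{Laman} G.~Laman, \emph{On graphs and rigidity of plane skeletal structures}, J. Engrg. Math. \textbf{4} (1970), 331--340.

\bibitem{LS1} A.~La Porta and B.~Schulze, \emph{Rigidity of symmetric frameworks with non-free group actions on the vertices}, arXiv:2407.13612, 2024.

\bibitem{LS2} A.~La Porta and B.~Schulze, \emph{Generic infinitesimal rigidity for rotational groups in the plane}, arXiv:2410.07931, 2024.

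\bibitem{MT} J.~Malestein and L.~Theran, \emph{Frameworks with forced symmetry I: reflections and rotations}, Discrete Comput. Geom. \textbf{54} (2015), 339--367.

\bibitem{PG} H.~Pollaczek-Geiringer, \emph{\"Uber die Gliederung ebener Fachwerke}, Z. Angew. Math. Mech. \textbf{7} (1927), 58--72.

\bibitem{ST} B.~Schulze and S.~Tanigawa, \emph{Infinitesimal rigidity of symmetric bar-joint frameworks}, SIAM J. Discrete Math. \textbf{29} (2015), 1259--1286; preprint version arXiv:1308.6380.

\bibitem{SW} B.~Schulze and W.~Whiteley, \emph{Coning, symmetry and spherical frameworks}, Discrete Comput. Geom. \textbf{48} (2012), 622--657.

\bibitem{Tay} T.-S. Tay, \emph{Rigidity of multi-graphs. I. Linking rigid bodies in $n$-space}, J. Combin. Theory Ser. B \textbf{36} (1984), 95--112.

\bibitem{Wh} W.~Whiteley, \emph{Infinitesimal motions of a bipartite framework}, Pacific J. Math. \textbf{110} (1984), 233--255.

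\end{thebibliography}
\end{document}
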